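\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\size}{size}
\newcommand{\F}{\mathbb F}
\newcommand{\fin}{\mathrm{fin}}

\title{Nearest-neighbor CNOT circuits for permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every permutation of $n$ wires on a line is computed by a nearest-neighbor CNOT circuit of depth $2n+O(n^{2/3})$. The constant $2$ is optimal, and the previous bound was $3n$. We also show that reversing the wires takes depth exactly $2n+2$ and exactly $n^2-1$ gates, and that almost every invertible linear map needs depth greater than $2.004n$. The lower bounds come from following two complete flags through the circuit.
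\end{abstract}

\maketitle

\section{Introduction}

Consider $n$ wires in a row, each holding an element of $\F_2$. A \emph{(CNOT) gate} adds the content of one wire, its \emph{source}, to the content of an adjacent wire, its \emph{target}. A \emph{circuit} is a sequence of \emph{time-slices}, each consisting of gates on disjoint pairs of wires. Its \emph{depth} is the number of time-slices, and its \emph{size} is the number of gates. No auxiliary wires are allowed. Three gates exchange two adjacent wires, and $n$ rounds of adjacent exchanges sort any list, so every permutation of the wires has a circuit of depth $3n$. We will show that a third of this depth can be saved, and asymptotically no more.

For $M\in\GL_n(\F_2)$, let $\depth(M)$ and $\size(M)$ be the least depth and the least size of a circuit computing $M$. Let $\delta(n)$ be the largest depth of a permutation of $n$ wires. Kutin, Moulton, and Smithline \cite{KMS} studied these quantities in 2007, as a model for quantum computers with a linear layout. They proved that $2n+1\le\delta(n)\le 3n$ and that the reversal $i\mapsto n+1-i$ has depth $2n+1$ or $2n+2$. To our knowledge neither gap has been narrowed since. Our main result closes the first asymptotically and the second exactly.

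\begin{theorem}\label{thm:main}
For $n\ge3$, we have
\[
2n+2\le\delta(n)\le 2n+O(n^{2/3}).
\]
The reversal of $n$ wires has depth exactly $2n+2$ and size exactly $n^2-1$.
\end{theorem}

For general matrices, it is shown in \cite{KMS} that depth $5n$ always suffices and that depth $(2-o(1))n$ is almost always necessary. \cref{thm:main} might suggest that $2$ is the right constant here as well. It is not.

\begin{theorem}\label{thm:generic}
As $n\to\infty$, all but a $o(1)$ fraction of the matrices $M\in\GL_n(\F_2)$ satisfy $\depth(M)>2.004n$.
\end{theorem}

We do not determine the constant for general matrices; it now lies between $2.004$ and $5$.

Our lower bounds borrow their terminology, and the idea of seeking steps of zero cost, from the method by which Glaudo, Kravitz, and Lowen \cite[Section 5]{GKL} bound simultaneous generating sets for three flags. They record the permutation attached to each pair of flags, follow a path made of single ``hops'', and give each hop a cost of at most $1$. The total cost is known in advance, and a linear-algebraic lemma identifies hops that cost nothing. We let the circuit itself be the path. Each gate is a hop in one of two flags, and for a permutation the first gate between any two adjacent wires never has positive cost. This gives the exact lower bounds in \cref{thm:main}. The same count shows that a circuit of depth $(2+o(1))n$ for a generic matrix would have to keep almost every wire busy, which leads to \cref{thm:generic}. It also sets the goal for the upper bound, namely one hop of each flag per inversion. Meeting that goal in parallel takes a separate construction.

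\subsection{Organization of the paper}
\cref{sec:flags} sets up the two flags and the cost of a gate. \cref{sec:generic} proves \cref{thm:generic}. In \cref{sec:reduction} we prove the lower bounds in \cref{thm:main} and reduce the upper bound to a routing theorem, whose proof occupies \cref{sec:routing}. \cref{sec:concluding} gives an application to quantum routing and lists what remains open.

\subsection{Notation and terminology}
Put $[n]:=\{1,\dots,n\}$. The \emph{edge} $i$ joins wires $i$ and $i+1$. We write $\inv(\pi)$ for the number of inversions of a permutation $\pi$. A \emph{flag} $U$ in $\F_2^n$ is a chain of subspaces $U^0\subset\cdots\subset U^n$ with $\dim U^i=i$; these are its \emph{layers}. A \emph{round} is a set of disjoint transpositions of adjacent positions. Logarithms are to base $2$.

\section{A circuit moves two flags}\label{sec:flags}

At any moment of a computation, wire $i$ holds a linear form $v_i$ in the inputs. These forms make up a basis of $\F_2^n$, which is initially the standard basis $e_1,\dots,e_n$. Reading the wires from either end gives two flags:
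\[
U^i:=\Span(v_1,\dots,v_i),\qquad W^i:=\Span(v_n,\dots,v_{n-i+1}).
\]
The gate $v_i\leftarrow v_i+v_{i+1}$ changes $U^i$ and no other layer of either flag. The gate $v_{i+1}\leftarrow v_i+v_{i+1}$ changes only $W^{n-i}$. We call these gates a \emph{$U$-hop} and a \emph{$W$-hop} on edge $i$, respectively. We list the gates of each time-slice in an arbitrary order, so that a circuit becomes a sequence of hops.

For flags $U,X$ and $a\in[n]$, let $\sigma_{U,X}(a)$ be the least $j$ with $U^a\cap X^j\not\subseteq U^{a-1}$. The map $\sigma_{U,X}$ is a permutation of $[n]$. This is the Bruhat decomposition; the proof in \cite[Theorem 2.1]{GKL} works over any field. Set
\[
\ell(U,X):=\inv(\sigma_{U,X}),
\]
and note that $\ell(X,X)=0$.

\begin{lemma}\label{lem:hop}
Let $U,\widetilde U,X$ be flags, where $U$ and $\widetilde U$ differ only in layer $i$. Then $|\ell(\widetilde U,X)-\ell(U,X)|\le1$. If $\ell(\widetilde U,X)<\ell(U,X)$, then
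\[
\dim(\widetilde U^i\cap X^b)>\dim(U^i\cap X^b)\quad\text{for some $b$}.
\]
\end{lemma}

\begin{proof}
Write $\sigma:=\sigma_{U,X}$ and $\tilde\sigma:=\sigma_{\widetilde U,X}$. These permutations agree outside $\{i,i+1\}$, so they are equal or differ by exchanging the values at $i$ and $i+1$. This gives the first assertion.

Let $b$ be the least index for which $H:=U^{i+1}\cap X^b$ is not contained in $U^{i-1}$. Both $\sigma(i)$ and $\sigma(i+1)$ are at least $b$. If $H\subseteq U^i$, then $\sigma(i)=b$; otherwise $\sigma(i+1)=b$. Hence $\sigma(i)<\sigma(i+1)$ if and only if $H\subseteq U^i$. The same holds for $\widetilde U$, with the same $b$ and $H$.

If the number of inversions drops, then $\sigma(i)>\sigma(i+1)$ and $\tilde\sigma(i)<\tilde\sigma(i+1)$. So $\widetilde U^i\cap X^b=H$, while $U^i\cap X^b$ is a proper subspace of $H$.
\end{proof}

Fix a circuit computing $M$, and let $U_\fin,W_\fin$ be its final flags; they depend only on $M$. The \emph{cost} of a gate is the amount by which it decreases
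\[
\Phi:=\ell(U,U_\fin)+\ell(W,W_\fin).
\]
By \cref{lem:hop}, every gate has cost at most $1$. The costs add up to the initial value of $\Phi$, which we denote by $\Phi(M)$. In particular,
\begin{equation}\label{eq:cost}
\size(M)\ge\Phi(M).
\end{equation}

\section{Generic matrices}\label{sec:generic}

We first apply \eqref{eq:cost} to a random matrix. The resulting bound $(1-o(1))n^2$ on the size is due to Kutin, Moulton, and Smithline \cite{KMS}; we include the short argument.

\begin{lemma}\label{lem:genericsize}
All but a $o(1)$ fraction of the matrices $M\in\GL_n(\F_2)$ satisfy $\size(M)\ge n^2-O(n\log n)$.
\end{lemma}

\begin{proof}
If $M$ is uniformly random, then each of $U_\fin,W_\fin$ is a uniformly random flag. For a fixed flag $U$ and a permutation $\sigma$, the flags $X$ with $\sigma_{U,X}=\sigma$ form a Bruhat cell, which has $2^{\inv(\sigma)}$ elements. In particular, there are at least $2^{\binom n2}$ flags. So a random $X$ satisfies $\ell(U,X)\le\binom n2-2n\log n$ with probability at most $n!\,n^{-2n}=o(1)$. Apply this to both flags and use \eqref{eq:cost}.
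\end{proof}

A time-slice has at most $n/2$ gates, so a circuit of depth close to $2n$ for such a matrix has few idle wires. There are then few ways to place its gates. We will see that there are also too few ways to decide which flag each gate moves.

The \emph{shape} of a circuit is the set of pairs (edge, time-slice) occupied by its gates. A circuit is determined by its shape together with a \emph{coloring} of the gates as $U$-hops and $W$-hops. Call a circuit \emph{reduced} if no two of its gates can be deleted without changing the matrix it computes.

\begin{lemma}\label{lem:colorings}
For large $n$, a shape with $s\ge n^2/2$ gates has at most $2^{0.952s}$ colorings that give a reduced circuit.
\end{lemma}

\begin{proof}
Let $g,g'$ be consecutive gates on some edge $i$. Let $B$ be the set of gates on the edges $i\pm1$ in the time-slices strictly between them. A $U$-hop and a $W$-hop on neighboring edges have a common source or a common target, so they commute. Suppose that $g,g'$ have the same color and that every gate in $B$ has the other color. Then $g$ commutes with all gates between $g$ and $g'$, and the two cancel. A reduced circuit avoids this pattern. A uniformly random coloring avoids it, for this one pair, with probability $1-2^{-|B|-1}$.

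Let $p$ be the number of such pairs, so that $s-n\le p\le s$, and let $B_1,\dots,B_p$ be the corresponding sets. Each gate belongs to at most two pairs and to at most two of the sets $B_j$. Thus $\sum_j|B_j|\le2s$, and the color of each gate affects at most four of our $p$ events.

We use Finner's inequality \cite{Finner} in the following form. If events $A_1,\dots,A_p$ are determined by independent random variables, and each variable affects at most four events, then $\Pr(\bigcap_jA_j)\le\prod_j\Pr(A_j)^{1/4}$. The function $\varphi(b):=\log(1-2^{-b-1})$ is increasing and concave for $b\ge0$. So the logarithm of the number of reduced colorings is at most
\[
s+\frac14\sum_{j=1}^p\varphi(|B_j|)\le s+\frac p4\,\varphi\Big(\frac{2s}p\Big)=\Big(1-\frac14\log\frac87+o(1)\Big)s.
\]
Finally, $1-\frac14\log\frac87=0.9518\ldots$.
\end{proof}

\begin{proof}[Proof of \cref{thm:generic}]
Let $D:=\lfloor2.004n\rfloor$. We count the matrices $M$ that have depth at most $D$ and satisfy the conclusion of \cref{lem:genericsize}. For each one, choose a circuit with $D$ time-slices (possibly empty) and as few gates as possible. This circuit is reduced, and its size $s$ satisfies
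\[
n^2-O(n\log n)\le s\le1.002n^2.
\]
Of the $Dn$ pairs (wire, time-slice), exactly $Dn-2s\le(0.004+o(1))n^2$ are idle. The idle pairs determine the shape, since the busy wires of a time-slice can be matched along edges in only one way. By the estimate $\sum_{j\le t}\binom Lj\le(eL/t)^t$, the number of possible shapes is at most
\[
2^{(0.004\log(501e)+o(1))n^2}\le2^{0.042n^2}.
\]
By \cref{lem:colorings}, each shape has at most $2^{0.954n^2}$ reduced colorings. We have therefore counted at most $2^{0.996n^2}$ matrices, whereas $|\GL_n(\F_2)|>2^{n^2}/4$.
\end{proof}

\section{Reducing to a routing theorem}\label{sec:reduction}

We turn to permutations. A circuit computes $\pi$ if it ends with $v_i=e_{\pi(i)}$ for all $i$. In this case the initial value of $\sigma_{U,U_\fin}$ is $\pi^{-1}$, and the initial value of $\sigma_{W,W_\fin}$ is the conjugate of $\pi^{-1}$ by the reversal. Hence
\begin{equation}\label{eq:total}
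\Phi(\pi)=2\inv(\pi).
\end{equation}
To improve on \eqref{eq:cost}, we need gates without positive cost. The next lemma supplies them, much as the incompatible triangles supply the hops of cost zero in \cite{GKL}. A \emph{coordinate subspace} is the span of some of the vectors $e_j$.

\begin{lemma}\label{lem:first}
Suppose that the first gate on some edge changes the layer $Y$ into $\widetilde Y$. Then $\dim(\widetilde Y\cap T)\le\dim(Y\cap T)$ for every coordinate subspace $T$. In particular, if the circuit computes a permutation, then this gate has cost at most $0$.
\end{lemma}

\begin{proof}
By symmetry, assume that the gate is a $U$-hop on edge $i$. No earlier gate uses this edge, so just before the gate we have
\[
Y=\Span(v_1,\dots,v_i)=\Span(e_1,\dots,e_i),\qquad v_{i+1}\in\Span(e_{i+1},\dots,e_n).
\]
The projection onto the first $i$ coordinates therefore maps $\widetilde Y=\Span(v_1,\dots,v_{i-1},v_i+v_{i+1})$ isomorphically onto $Y$. It also maps $T$ into $T$, so it embeds $\widetilde Y\cap T$ in $Y\cap T$. For a permutation, all layers of the final flags are coordinate subspaces, and the last assertion follows from \cref{lem:hop}.
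\end{proof}

Let $\kappa(\pi)$ be the number of $i\in[n-1]$ with $\pi([i])\ne[i]$.

\begin{proposition}\label{prop:size}
Every permutation $\pi$ satisfies $\size(\pi)\ge2\inv(\pi)+\kappa(\pi)$.
\end{proposition}

\begin{proof}
If $\pi([i])\ne[i]$, then the layer $U^i$ must change, so edge $i$ carries a gate. By \cref{lem:first}, at least $\kappa(\pi)$ gates have cost at most $0$. By \eqref{eq:total}, at least $2\inv(\pi)$ gates have cost $1$.
\end{proof}

It is convenient to state the upper bound in terms of a larger unit of time. A \emph{pulse} is a set of gates, on distinct edges, in which no wire is both a source and a target. The gates of a pulse commute. Separating the odd edges from the even edges turns a pulse into two time-slices, and every time-slice is a pulse.

\begin{theorem}\label{thm:routing}
Every permutation of $n$ wires is computed by a sequence of at most $n+O(n^{2/3})$ pulses.
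\end{theorem}

Postponing the proof of \cref{thm:routing}, we now obtain the main theorem.

\begin{proof}[Proof of \cref{thm:main}]
\cref{thm:routing} gives $\delta(n)\le2n+O(n^{2/3})$. Kutin, Moulton, and Smithline \cite{KMS} construct a circuit for the reversal with depth $2n+2$ and size $n^2-1$. It remains to show that both numbers are optimal.

Take any circuit for the reversal, and let $D$ be its depth. By \cref{prop:size}, it has at least
\[
2\binom n2+(n-1)=n^2-1
\]
gates. If $n$ is odd, then each time-slice has at most $(n-1)/2$ gates, so $D\ge2n+2$.

Now let $n\ge4$ be even, and let $i$ be the even member of $\{n/2-1,n/2\}$. Note that $i>n/4$. We count the gates on edge $i$; single-edge counts of this kind go back to \cite{KMS}. The quantity
\[
\dim(U^i\cap U^i_\fin)+\dim(W^{n-i}\cap W^{n-i}_\fin)
\]
starts at $n-2i$ and ends at $n$. Only gates on edge $i$ change it, each by at most $1$, and by \cref{lem:first} the first of them does not increase it. So edge $i$ is used in at least $2i+1$ time-slices. Each such time-slice has at most $n/2-1$ gates, because an odd number of wires lie to the left of wire $i$. Consequently
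\[
n^2-1\le\frac{Dn}2-(2i+1)<\frac{(D-1)n}2-1,
\]
which gives $D>2n+1$.
\end{proof}

\section{Routing}\label{sec:routing}

This section proves \cref{thm:routing}. We use two standard facts about rounds.
\begin{itemize}
\item Odd--even transposition sort, which alternately compares the pairs in positions $(2j-1,2j)$ and the pairs in positions $(2j,2j+1)$, sorts any list of length $L$ in $L$ rounds \cite[Section 5.3.4]{Knuth}.
\item A permutation that moves each point by at most $d$ is a product of at most $2d$ rounds \cite{Panova}. As a permutation of wires, it is therefore computed by $O(d)$ pulses.
\end{itemize}

\subsection{Hidden points}
In view of \eqref{eq:total}, we would like to pay two gates, rather than three, for each adjacent transposition. This can be done after a change of variables. Write the contents of the wires as
\[
v_i=y_{i-1}+y_i,
\]
and call $y_0,y_1,\dots$ the \emph{hidden points}. They are determined up to a common additive constant.

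\begin{lemma}\label{lem:hidden}
Any round of transpositions of the hidden points is carried out by a single pulse, with at most two gates per transposition.
\end{lemma}

\begin{proof}
Exchanging $y_{i-1}$ and $y_i$ leaves $v_i$ unchanged and adds it to the neighboring wires. This is at most one $U$-hop and one $W$-hop, with common source $i$. For disjoint transpositions, no two sources are adjacent.
\end{proof}

This device is not new. The reversal circuit of \cite{KMS} is the odd--even network on $n+1$ hidden points, and related uses of parities appear in \cite{MR,Klaver,Dreier}. It already shows that \cref{prop:size} is nearly tight.

\begin{proposition}\label{prop:sizeupper}
Every permutation $\pi$ satisfies $\size(\pi)\le2\inv(\pi)+2\kappa(\pi)$.
\end{proposition}

\begin{proof}
Cut the line at each edge $i$ with $\pi([i])=[i]$. On a piece holding $x_1,\dots,x_L$, use $L-1$ gates to reach $x_1,x_1+x_2,\dots,x_{L-1}+x_L$. The hidden points of this piece are now $0,x_1,\dots,x_L$. Permute the $x_j$ using \cref{lem:hidden}, and then apply the $L-1$ initial gates in reverse order.
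\end{proof}

For depth this is not enough, because the two changes of variables take linear time. We will change variables only within short cells. That introduces an error on one wire of each cell, and the heart of the proof is to make this error cancel.

\subsection{Moving blocks}
We may assume that $n$ is large. Set
\[
k:=\lceil n^{1/3}\rceil,\qquad q:=2k,\qquad N:=2\lfloor n/(2k)\rfloor.
\]
For $c\ge0$ and $a\in[k]$, we call wire $ck+a$ \emph{slot $a$ of cell $c$}. The cells $0,\dots,N-1$ are complete. The remaining wires lie in the cells $N$ and $N+1$, which may be incomplete or empty.

On $\{0,\dots,N-1\}$, let $E$ be the round consisting of all transpositions $(2j,2j+1)$, and let $F$ be the round consisting of all transpositions $(2j+1,2j+2)$. Define
\[
P:=EFE\cdots FE\qquad\text{($q+1$ factors)}.
\]
This word is a palindrome in involutions, so $P$ is an involution. A point that starts at an even position moves right in each round until it reaches the end of the line. Thus
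\begin{equation}\label{eq:P}
P(c)=c+q+1\quad\text{whenever $c$ is even and $c+q+1\le N-1$}.
\end{equation}

\begin{lemma}\label{lem:blocks}
Divide the positions $0,\dots,Nk-1$ into $N$ consecutive blocks of length $k$. The permutation that moves block $c$ to block $P(c)$ for each $c$, preserving the order within blocks, is a product of $(q+2)k$ rounds.
\end{lemma}

\begin{proof}
Two adjacent blocks can be exchanged in $2k-1$ rounds. Number the points of each block $1,\dots,k$, starting from the end where the blocks meet, and let point $a$ of one block pass point $b$ of the other in round $a+b-1$. A position separated from the meeting place by $\rho$ other positions is then used only in the rounds $\rho+1,\dots,2k-1-\rho$.

Start the exchanges belonging to the $t$-th factor of $P$ after $(t-1)k$ rounds. We check that each position finishes one exchange before it is needed for a later one. Suppose that it takes part in factor $t$ with parameter $\rho$. It is released by the end of round $(t+1)k-1-\rho$. In factor $t+1$ the meeting place is at the other end of its block, so its parameter is $k-1-\rho$, and it is not needed before round $(t+1)k-\rho$. Later factors do not begin before round $(t+1)k+1$. The last exchange ends by round $qk+2k-1$.
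\end{proof}

\subsection{An error that cancels}

\begin{lemma}\label{lem:transport}
There is a linear map $T$ on the cells $0,\dots,N-1$, computed by $qk+O(k)$ pulses, with the following properties.
\begin{enumerate}
\item For each $a<k$, it moves the content of slot $a$ of cell $c$ to slot $a$ of cell $P(c)$.
\item The new contents of the wires in slot $k$ depend only on the old contents of the wires in slot $k$.
\item It is an involution.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_{c,a}$ be the content of slot $a$ of cell $c$. In all cells at once, use $k-1$ pulses to replace $x_{c,a}$ by $x_{c,a-1}+x_{c,a}$ for $a=k,k-1,\dots,2$. The hidden points $y_0,\dots,y_{Nk}$ of the first $Nk$ wires now satisfy
\begin{equation}\label{eq:cells}
x_{c,a}=y_{ck}+y_{ck+a}\qquad(0\le c<N,\ a\in[k]).
\end{equation}
Permute $y_0,\dots,y_{Nk-1}$ as in \cref{lem:blocks}, leaving $y_{Nk}$ in place. By \cref{lem:hidden}, this takes $(q+2)k$ pulses. Then undo the initial $k-1$ pulses. The final contents are given by \eqref{eq:cells} in terms of the permuted hidden points.

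For $a<k$, the points $y_{ck}$ and $y_{ck+a}$ lie in the same block and move together, which proves (1). The new content of a wire in slot $k$ has the form $y_{ck}+y_{c'k}$ with $0\le c<c'\le N$. This equals $x_{c,k}+\dots+x_{c'-1,k}$, which proves (2). Finally, $T$ is conjugate to the map induced by an involution of the hidden points, which proves (3).
\end{proof}

So $T$ scrambles slot $k$, but a second application restores it. In between, we may rearrange the other slots. Define a \emph{long swap in slot $a$} to be the exchange of slot $a$ of cell $c$ with slot $a$ of cell $c+2q+1$, where $c$ is even and $c+2q+1\le N-1$. Distinct long swaps involve disjoint wires.

\begin{lemma}\label{lem:long}
Let $u\in[k]$. Any set of long swaps, none of them in slot $u$, can be computed by $2qk+O(k)$ pulses.
\end{lemma}

\begin{proof}
Exchanging slots $u$ and $k$ of every complete cell takes $O(k)$ pulses. By doing this at the beginning and at the end, we may assume that $u=k$.

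Consider a long swap between the cells $c$ and $c+2q+1$. Since $c$ and $q$ are even and $P$ is an involution, \eqref{eq:P} gives
\[
P(c)=c+q+1,\qquad P(c+2q+1)=c+q.
\]
Thus $T$ brings the two contents to the same slot of two adjacent cells. Apply $T$, exchange all the chosen pairs using $O(k)$ pulses, and apply $T$ again. On the slots $a<k$, the result is exactly the chosen set of long swaps. The middle step does not touch slot $k$, so by parts (2) and (3) of \cref{lem:transport}, the wires in slot $k$ regain their original contents.
\end{proof}

A long swap moves data a distance of about $2qk$ in about $2qk$ pulses, which is the speed we need. It remains to build an arbitrary permutation from such swaps.

\subsection{Lanes}
For each even $c$ with $0\le c<2q$, list the cells
\[
c+1,\ \ c,\ \ c+2q+1,\ \ c+2q,\ \ c+4q+1,\ \ c+4q,\ \ \dots,
\]
stopping before an index exceeds $N-1$. Since $N$ is even, these $q$ lists have even length and partition $\{0,\dots,N-1\}$. One list ends with $N-1,N-2$; append $N,N+1$ to it. A \emph{lane} is obtained by choosing a list and a slot $a$, and taking, in order, the existing wires in slot $a$ of the listed cells. The $qk$ lanes partition the wires.

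In each lane, the wires in positions $2j-1$ and $2j$ are at distance $k$. The wires in positions $2j$ and $2j+1$ either form a long swap or lie in the cells $N-2$ and $N$, at distance $2k$.

Put $Z:=2qk=4k^2$ and $r:=\lfloor N/(2q)\rfloor$. Then $rZ\le n<(r+1)Z$, and $r\le k/4$ because $n\le k^3$. Divide the first $rZ$ wires into $r$ consecutive \emph{zones} of $Z$ wires. Each lane has exactly two wires in each zone, followed by at most four further wires. In particular, the $j$-th wire of a lane is at position $jZ/2+O(Z)$ on the line.

\begin{lemma}\label{lem:lanes}
Any permutation that preserves every lane is computed by $n+O(k^2)$ pulses.
\end{lemma}

\begin{proof}
We carry out, in each lane, the exchanges prescribed by odd--even transposition sort. A lane has at most $2r+4$ wires, so it needs at most $r+2$ pairs of rounds.

We proceed in $r+3$ stages; note that $r+3\le k$. In stage $u$, the lanes in slot $u$ rest, and every other unfinished lane performs its next two rounds. The exchanges at distance at most $2k$ take $O(k)$ pulses in total. The other exchanges belong to the second of the two rounds and are long swaps outside slot $u$, so \cref{lem:long} applies. Each lane rests at most once, and hence all lanes finish. The number of pulses is
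\[
(r+3)\big(Z+O(k)\big)\le n+O(k^2).\qedhere
\]
\end{proof}

\subsection{Conclusion}
We distribute the data among the lanes by an edge-coloring argument familiar from routing on grids; see \cite{ACG}.

\begin{proof}[Proof of \cref{thm:routing}]
Regard the content of each wire as an item with a prescribed destination. Order the $rZ$ items that start in the zones by destination, and divide them into $r$ consecutive \emph{classes} of $Z$ items. Fewer than $Z$ items start outside the zones, so every item of class $z$ has its destination in the interval $((z-1)Z,(z+1)Z]$.

Form a bipartite multigraph on the zones and the classes, with an edge for each of these $rZ$ items joining its zone to its class. This multigraph is $Z$-regular, so by K\H{o}nig's theorem it is a disjoint union of $Z$ perfect matchings. Assign two matchings to each of the $Z/2$ lanes. Each lane is then assigned two items from every zone and two items from every class. We now route in three steps.

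First, permute within each zone so that these items lie in their assigned lanes. This takes $O(Z)$ pulses. Each lane now holds two items from each class and at most four other items.

Second, sort each lane by destination. By \cref{lem:lanes}, this takes $n+O(k^2)$ pulses. For an item with destination $d$, the number of items in its lane with smaller destination is $2d/Z+O(1)$. After sorting, the item is therefore at position $d+O(Z)$ on the line.

Third, move every item to its destination. All displacements are $O(Z)$, so this takes $O(Z)$ pulses.

Since $Z=4k^2=O(n^{2/3})$, the total is $n+O(n^{2/3})$ pulses.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\subsection{Quantum routing}
A CNOT circuit that permutes bits also permutes qubits. Bapat, Childs, Gorshkov, King, Schoute, and Shastri \cite{BCG} study how quickly the qubits on a path can be permuted by a time-dependent nearest-neighbor Hamiltonian. In their model, single-qubit operations are free, and interaction strengths are normalized so that a swap takes time $1$ and a CNOT gate takes time $1/3$. Using reversals of intervals as a primitive, they route every permutation in time $(1-\varepsilon)n$ with $\varepsilon\approx0.034$, and a random permutation in expected time about $2n/3$. \cref{thm:routing} improves both bounds.

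\begin{corollary}
In this model, every permutation of $n$ qubits on a path can be implemented in time $n/3+O(n^{2/3})$.
\end{corollary}

\begin{proof}
Conjugating a pulse by Hadamard gates on its targets gives a product of controlled-$Z$ gates on distinct edges. Up to single-qubit gates and a phase, this product is $\exp\big(\frac{\pi\mathrm i}4\sum\sigma^z_j\sigma^z_{j+1}\big)$, where the sum runs over those edges and $\sigma^z_j$ is the Pauli operator on qubit $j$. All the terms can be switched on together, so a pulse takes no longer than a single CNOT gate.
\end{proof}

A pulse contains at most $n-1$ gates, so by \cref{thm:main} the reversal needs at least $n+1$ pulses. Hence the leading term of \cref{thm:routing} is sharp. This argument does not apply to general Hamiltonians, and we do not claim that the constant $1/3$ is optimal for them.

\subsection{The error term}
The term $n^{2/3}$ balances three losses: the local steps in each stage, the stage during which a lane rests, and the first and last routing steps. We know of no permutation that is harder than the reversal.

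\begin{question}
Is $\delta(n)=2n+O(1)$?
\end{question}

\subsection{General matrices}
We have not optimized the constant in \cref{thm:generic}. \cref{lem:colorings} uses only the simplest cancellation, and excluding more local patterns should improve it. The theorem is also nonconstructive, and \cref{thm:main} shows that no permutation can serve as an example for large $n$.

\begin{problem}
Find explicit matrices in $\GL_n(\F_2)$ of depth at least $(2+\varepsilon)n$ for a fixed $\varepsilon>0$, and determine the asymptotics of the largest depth of a matrix in $\GL_n(\F_2)$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{ACG} N.\ Alon, F.\ R.\ K.\ Chung, and R.\ L.\ Graham, Routing permutations on graphs via matchings. \emph{SIAM J.\ Discrete Math.}, {\bf 7.3} (1994), 513--530.

\bibitem{BCG} A.\ Bapat, A.\ M.\ Childs, A.\ V.\ Gorshkov, S.\ King, E.\ Schoute, and H.\ Shastri, Quantum routing with fast reversals. \emph{Quantum}, {\bf 5} (2021), \#533.

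\bibitem{Dreier} F.\ Dreier et al., Connectivity-aware synthesis of quantum algorithms. Preprint arXiv:2501.14020 (2025).

\bibitem{Finner} H.\ Finner, A generalization of H\"older's inequality and some probability inequalities. \emph{Ann.\ Probab.}, {\bf 20.4} (1992), 1893--1901.

\bibitem{GKL} F.\ Glaudo, N.\ Kravitz, and C.\ Lowen, Simultaneous generating sets for flags. Preprint arXiv:2502.09530 (2025).

\bibitem{Klaver} B.\ Klaver et al., SWAP-less implementation of quantum algorithms. Preprint arXiv:2408.10907 (2024).

\bibitem{Knuth} D.\ E.\ Knuth, \emph{The Art of Computer Programming, Volume 3: Sorting and Searching}, second edition. Addison-Wesley, 1998.

\bibitem{KMS} S.\ A.\ Kutin, D.\ P.\ Moulton, and L.\ M.\ Smithline, Computation at a distance. \emph{Chicago J.\ Theoret.\ Comput.\ Sci.} (2007); arXiv:quant-ph/0701194.

\bibitem{MR} D.\ Maslov and M.\ Roetteler, Shorter stabilizer circuits via Bruhat decomposition and quantum circuit transformations. \emph{IEEE Trans.\ Inform.\ Theory}, {\bf 64.7} (2018), 4729--4738.

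\bibitem{Panova} G.\ Panova, Factorization of banded permutations. \emph{Proc.\ Amer.\ Math.\ Soc.}, {\bf 140.11} (2012), 3805--3812.

\end{thebibliography}
\end{document}
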